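\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\g{\mathfrak{g}}\def\q{\mathfrak{q}}\def\h{\mathfrak{h}}\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}\def\n{\mathfrak{n}}\def\s{\mathfrak{s}}\def\z{\mathfrak{z}}
\def\fl{\mathfrak{l}}\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}
\def\fr{\mathfrak{r}}\def\fv{\mathfrak{v}}
\def\C{\mathbb{C}}\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

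\title{Quasi-reductive biparabolic subalgebras and their stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quasi-reductive biparabolic (seaweed) subalgebras of complex reductive Lie algebras by a single rule, valid in all types. More precisely, we show that the dimension of the unipotent part of a generic coadjoint stabilizer is the number of certain subdiagrams of type A in the Dynkin diagram. When this number is zero, we determine the maximal reductive stabilizer. We also solve both problems for the finite dimensional standard biparabolic subalgebras of all symmetrizable Kac--Moody algebras. The proofs do not use a computer.
\end{abstract}

\maketitle

\section*{Introduction}

The Lie algebra $\q$ of a connected complex linear algebraic group is \emph{quasi-reductive} if some point of $\q^*$ has a coadjoint stabilizer which is reductive modulo the center. Duflo \cite{Du} singled out this property in his work on square integrable representations. A generic coadjoint stabilizer is commutative, so it is the sum of a torus and a unipotent part. We call the dimension of the latter the \emph{defect} of $\q$ and denote it by $\df\q$. If the center of $\q$ consists of semisimple elements, then $\q$ is quasi-reductive exactly when $\df\q=0$. In that case one reductive stabilizer contains all the others up to conjugation; it is called the \emph{maximal reductive stabilizer}.

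We study these invariants for the biparabolic subalgebras of a reductive Lie algebra $\g$, which were introduced for $\mathfrak{gl}_n$ by Dergachev and Kirillov \cite{DK}. Up to conjugation, they are the subalgebras $\q_{\pi_1,\pi_2}$ attached to two sets $\pi_1,\pi_2$ of simple roots.

Their quasi-reductivity has so far been studied type by type. Panyushev \cite{P05} showed that it always holds in types A and C. Duflo, Khalgui and Torasso \cite{DKT} settled the parabolic subalgebras of orthogonal Lie algebras. The other biparabolic subalgebras in types B and D are handled by the inductive procedures of \cite{P05,PYD}. Baur and Moreau \cite{BM} classified the quasi-reductive parabolic subalgebras in the exceptional types, partly with \texttt{GAP}, and set the biparabolic case as a goal. Ammari \cite{Am} proved that a biparabolic subalgebra is quasi-reductive if and only if it is stable. For this he examined with \texttt{GAP} the exceptional pairs $(\pi_1,\pi_2)$ satisfying a condition which is necessary for a generic stabilizer to be unipotent and nonzero. Maximal reductive stabilizers were found by Moreau and Yakimova \cite{MY} for parabolic subalgebras and for biparabolic subalgebras of $\mathfrak{gl}_n$; see \cite{PYC,PYD} for further classical cases. To our knowledge there has been no general formula for the defect, and no description of the maximal reductive stabilizers of the non-parabolic subalgebras in the exceptional types.

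\medskip
Our main result gives the defect for every pair $(\pi_1,\pi_2)$. Let $\pi_0$ be the largest subset of $\pi_1\cap\pi_2$ which is stable under the opposition involutions of both $\pi_1$ and $\pi_2$. Table~\ref{T-cas} attaches to each Dynkin diagram $\pi'$ a set $\cN(\pi')$ of vertices, empty in types A and C. We prove in Theorem~\ref{t-fin} that
\begin{quote}
\emph{$\df\q_{\pi_1,\pi_2}$ is the number of connected components of $\pi_0$ which are of type $\mathrm A$ and have both extremities in $\cN(\pi_1)$ or both extremities in $\cN(\pi_2)$.}
\end{quote}
The classifications of \cite{P05,DKT,BM} are special cases, and they are not used in the proof. Theorem~\ref{t-mrs} describes the maximal reductive stabilizer whenever the defect is zero.

The method does not require $\g$ to be finite dimensional. Theorem~\ref{t-km} gives the defect for any two subsets $\pi_1,\pi_2$ of finite type in a symmetrizable Kac--Moody algebra, and Theorem~\ref{t-mrs} holds in this generality too. For the index of such subalgebras in the affine case, see \cite{Y25} and the work of Joseph discussed there.

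Several ingredients come from earlier work. Our linear forms are variants of those that Tauvel and Yu \cite{TY04} built from Kostant's cascade. Orbits of the two opposition involutions are basic in Joseph's work on semi-invariants \cite{Jo}. The set $\cN(\pi')$ is defined by the cascade element studied by Panyushev \cite{P22}. Finally, the role of $\pi_0$ and the limit in Lemma~\ref{l-side} were suggested by viewing $\q^*$ as the linearization of a space of double cosets, of the kind classified by Lu and Yakimov \cite{LY}.

\medskip
Section~\ref{S-1} contains the notation and the results that we quote. In Section~\ref{S-2} we reduce the computation of stabilizers to that of the kernel of an alternating form on a subalgebra of the Levi subalgebra of type $\pi_0$ (Theorem~\ref{t-red}). This kernel is a direct sum, and its summands are computed in Section~\ref{S-3}. The classification is stated and proved in Section~\ref{S-4}, which ends with examples.

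\section{Notations and basic facts}\label{S-1}

\subsection{}
Let $\q$ be the Lie algebra of a connected complex linear algebraic group $Q$, and assume that its center consists of semisimple elements. We call a subalgebra \emph{reductive} if it is the Lie algebra of a reductive subgroup. The stabilizer $\q(f)$ of $f\in\q^*$ is the kernel of the form $(x,y)\mapsto f([x,y])$. Thus $\q$ is quasi-reductive if and only if some $\q(f)$ is reductive. The following facts are proved in \cite{DV}, \cite{Du} and \cite[Section 3]{DKT}; see also \cite[Section 2]{MY}.

\begin{proposition}\label{p-gen}
{\rm (i)} There is a dense open $Q$-stable subset of $\q^*$ on which $\q(f)$ is commutative of dimension $\ind\q$ and has a unipotent part of constant dimension, denoted by $\df\q$.

{\rm (ii)} The Lie algebra $\q$ is quasi-reductive if and only if $\df\q=0$.

{\rm (iii)} In that case, the forms $f$ such that $\q(f)$ is reductive and $f(\q(f))=0$ constitute one $Q$-orbit. Their stabilizers are the maximal reductive stabilizers.
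\end{proposition}

\subsection{}
Throughout, $\g$ is either a finite dimensional reductive Lie algebra or a symmetrizable Kac--Moody algebra over $\C$. We fix a nondegenerate invariant symmetric form $\kappa$, a Cartan subalgebra $\h$ and a set $\pi$ of simple roots. In both cases $\pi$ is linearly independent in $\h^*$.

Let $\pi'\subset\pi$ be of finite type. It defines a finite root system $\Delta_{\pi'}$, a semisimple subalgebra $\g_{\pi'}=\n^-_{\pi'}\oplus\h_{\pi'}\oplus\n^+_{\pi'}$, and a reductive subalgebra $\fl_{\pi'}=\h+\g_{\pi'}$. For $\alpha\in\Delta_{\pi'}$, choose $x_\alpha\in\g_\alpha$ so that $[x_\alpha,x_{-\alpha}]$ is the coroot $h_\alpha$. Let $w_{\pi'}$ be the longest element of the Weyl group of $\Delta_{\pi'}$. The permutation $-w_{\pi'}$ of $\pi'$ is its \emph{opposition involution}.

For a connected set $K$, let $\eps_K$ be the highest root of $\Delta_K$. The \emph{cascade} $\cK_{\pi'}$ consists of the connected components $K$ of $\pi'$ together with the elements of the cascades of the sets $\{\alpha\in K\mid \alpha(h_{\eps_K})=0\}$. We use three standard properties, due to Kostant; see \cite[Chapter 40]{TY05} and \cite{P22}.
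\begin{itemize}
\item[(C1)] If $K,K'\in\cK_{\pi'}$ and $K\not\subset K'$, then $x_{\pm\eps_K}$ centralize $\g_{K'}$. In particular, the roots $\eps_K$ are strongly orthogonal.
\item[(C2)] The element $w_{\pi'}$ is the product of the reflections in the $\eps_K$. Hence every $K\in\cK_{\pi'}$ is stable under the opposition involution, and the span $E_{\pi'}$ of the $\eps_K$ is the space of linear combinations of $\pi'$ invariant under this involution.
\item[(C3)] If $\fb=\h\oplus\n^+_{\pi'}$ and $u=\sum_{K\in\cK_{\pi'}}a_Kx_{-\eps_K}$ with all $a_K\neq0$, then $[u,\fb]+\fb=\fl_{\pi'}$. The same holds with positive and negative roots exchanged.
\end{itemize}

For $\alpha\in\pi'$, put
$$c_{\pi'}(\alpha)=\tfrac12\sum_{K\in\cK_{\pi'}}\alpha(h_{\eps_K}),\qquad
\cN(\pi')=\{\alpha\in\pi'\mid c_{\pi'}(\alpha)=-1\}.$$
These numbers are computed on each connected component separately (compare \cite[Section 3]{P22}). Table~\ref{T-cas} lists the cascades and the sets $\cN(\pi')$. We use Bourbaki's numbering and write $[p,q]=\{\alpha_p,\dots,\alpha_q\}$ and $[p]=\{\alpha_p\}$. Outside $\cN(\pi')$, the value of $c_{\pi'}(\alpha)$ is $1$ if $\{\alpha\}\in\cK_{\pi'}$, it is $\frac12$ at the two middle vertices of a component of type $\mathrm A_{2k}$, and it is $0$ otherwise. The opposition involution fixes every vertex of $\cN(\pi')$.

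\begin{table}[ht]\small
\begin{tabular}{|l|l|l|}
\hline
type & $\cK_{\pi'}$ & $\cN(\pi')$\\
\hline
$\mathrm A_\ell$ & $[p,\ell+1-p]$, $2p\le \ell+1$ & $\emptyset$\\
$\mathrm B_\ell$, $\ell\ge2$ & $[p,\ell]$ and $[p]$, $p$ odd & $\alpha_p$, $p$ even, $p\le\ell-1$\\
$\mathrm C_\ell$, $\ell\ge3$ & $[p,\ell]$ & $\emptyset$\\
$\mathrm D_\ell$, $\ell\ge4$ & $[p,\ell]$, $p$ odd, $p\le\ell-2$; & $\alpha_p$, $p$ even, $p\le\ell-2$\\
 & $[p]$, $p$ odd, $p<\ell$; \ $[\ell]$ if $\ell$ is even & \\
$\mathrm G_2$ & $[1,2]$, the short simple root & the long simple root\\
$\mathrm F_4$ & $[1,4]$, $[2,4]$, $[2,3]$, $[2]$ & $\alpha_1$\\
$\mathrm E_6$ & $[1,6]$, $[1,6]\setminus[2]$, $[3,5]$, $[4]$ & $\alpha_2$\\
$\mathrm E_7$ & $[1,7]$, $[2,7]$, $[2,5]$, $[2]$, $[3]$, $[5]$, $[7]$ & $\alpha_1,\alpha_4,\alpha_6$\\
$\mathrm E_8$ & $[1,8]$ and the cascade of $\mathrm E_7$ & $\alpha_1,\alpha_4,\alpha_6,\alpha_8$\\
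\hline
\end{tabular}
\medskip
\caption{The cascade and the set $\cN(\pi')$ for connected $\pi'$.}\label{T-cas}
\end{table}

\subsection{}
We now fix two subsets $\pi_1,\pi_2\subset\pi$ of finite type and consider the \emph{standard biparabolic subalgebra}
$$\q=\q_{\pi_1,\pi_2}=\n^+_{\pi_2}\oplus\h\oplus\n^-_{\pi_1}.$$
It is the Lie algebra of a connected linear algebraic group $Q$ with a maximal torus $H$ of Lie algebra $\h$. Its center lies in $\h$. If $\g$ is finite dimensional, every biparabolic subalgebra is conjugate to a standard one \cite{TY04}.

Let $i_j$ be the opposition involution of $\pi_j$, for $j=1,2$. Let $\pi_0$ be the largest subset of $\pi_1\cap\pi_2$ stable under $i_1$ and $i_2$, and let $\cD$ be the group of permutations of $\pi_0$ that they generate. We abbreviate $\Delta_{\pi_j},\fl_{\pi_j},\cK_{\pi_j},E_{\pi_j},w_{\pi_j}$ to $\Delta_j,\fl_j,\cK_j,E_j,w_j$. Let $X_j$ be the union of the elements of $\cK_j$ contained in $\pi_0$. These elements form the cascade of $X_j$.

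\begin{definition}
A \emph{block} $\Gamma$ is the union of a $\cD$-orbit of connected components of $\pi_0$. Its \emph{type} is the common type of these components. An \emph{end} of $\Gamma$ is a pair $(C,j)$, where $C$ is a component of $\Gamma$ and $i_jC=C$. The end $(C,j)$ is
\begin{itemize}
\item \emph{plain} if $C\in\cK_j$;
\item \emph{obstructed} if $C$ is of type A and both its extremities, possibly equal, lie in $\cN(\pi_j)$.
\end{itemize}
A $\cD$-orbit in $\pi_0$ is \emph{white} if it does not meet $X_1\cup X_2$. The number of white orbits in $\Gamma$ is denoted by $\mathrm w(\Gamma)$.
\end{definition}

Since $i_1$ and $i_2$ are involutions, the components of a block form a cycle or a path. So a block has no end or exactly two ends. By (C2), the set $X_j$ meets a component $C$ only if $(C,j)$ is an end. Hence all orbits in a block without ends are white. A block with a plain end has no white orbit. A plain end is never obstructed, because $c_{\pi_j}$ and $c_C$ agree on $C$ when $C\in\cK_j$.

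\begin{lemma}\label{l-E}
If $\gamma_1\in E_1$, $\gamma_2\in E_2$ and $\gamma_1-\gamma_2$ lies in the span of $\pi_0$, then so do $\gamma_1$ and $\gamma_2$.
\end{lemma}

\begin{proof}
The supports of $\gamma_1$ and $\gamma_2$ have the same part outside $\pi_0$. This part lies in $\pi_1\cap\pi_2$, and it is stable under $i_1$ and $i_2$ by (C2). It is empty by the maximality of $\pi_0$.
\end{proof}

\section{A method of reduction}\label{S-2}

\subsection{}
For $j=1,2$, set
$$\m_j=\bigoplus_{\alpha\in\Delta_j^+\setminus\Delta_0}\g_{(-1)^j\alpha},\qquad
\p_j=\fl_0\oplus\m_j,\qquad
\fb_j=\h\oplus\bigoplus_{\alpha\in\Delta_j^+}\g_{(-1)^j\alpha}.$$
Then $\p_j$ is a parabolic subalgebra of $\fl_j$, and $\q=\fl_0\oplus\m_1\oplus\m_2$. We write $\pr$ for the projection onto $\fl_0$ along the root spaces not contained in $\fl_0$.

Let $\cK_j'=\{K\in\cK_j\mid K\not\subset\pi_0\}$. Choose nonzero coefficients $a_{j,K}$ and put
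$$u_j=\sum_{K\in\cK'_j}a_{j,K}\,x_{-(-1)^j\eps_K},\qquad
e_j=\sum_{K\in\cK'_j}a_{j,K}^{-1}\,x_{(-1)^j\eps_K},\qquad
h_j=(-1)^j\sum_{K\in\cK'_j}h_{\eps_K}.$$
By (C1), $(e_j,h_j,u_j)$ is an $\mathfrak{sl}_2$-triple, possibly zero, which centralizes $\g_{X_j}$. Note that $e_j\in\m_j$. The linear forms that we shall study are
$$f_\xi=\kappa(u_1+u_2+\xi,\,\cdot\,)|_\q,\qquad \xi\in\fl_0 .$$

Let $\theta_j=\exp(-\ad e_j)\exp(\ad u_j)\exp(-\ad e_j)$. This automorphism of $\fl_j$ preserves $\kappa$, and by (C2) it acts on $\h$ as $w_jw_{X_j}$. In particular it preserves $\fl_0$. Let $\fl_0^j(n)$ be the eigenspace of $\ad h_j$ in $\fl_0$ for the eigenvalue $n$. Then $\theta_j$ maps $\fl_0^j(n)$ onto $\fl_0^j(-n)$, and $\theta_j^2=(-1)^n$ on $\fl_0^j(n)$. The following subalgebra of $\fl_0$, and its orthogonal in $\fl_0$, will be essential:
\begin{equation}\label{e-s}
\s_j=\fl_0^j(0)^{\theta_j}\oplus\bigoplus_{n>0}\fl_0^j(n),\qquad
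\s_j^\perp=\fl_0^j(0)^{-\theta_j}\oplus\bigoplus_{n>0}\fl_0^j(n).
\end{equation}
Let $\lambda_j$ be the endomorphism of $\fl_0$ equal to $2\theta_j$ on $\fl_0^j(1)$ and to zero on the other eigenspaces. The form $\omega^j(y,y')=\kappa(\lambda_jy,y')$ is alternating. It is nondegenerate on $\fl_0^j(1)$, and the other eigenspaces lie in its kernel.

\begin{lemma}\label{l-side}
Let $P_j=\{x\in\p_j\mid [u_j,x]\in\p_j\}$. The map $x\mapsto(\pr x,\pr[u_j,x])$ is a bijection from $P_j$ onto
$$R_j=\{(y,\lambda_jy+\zeta)\mid y\in\s_j,\ \zeta\in\s_j^\perp\}.$$
Moreover, $\s_j+(\fb_j\cap\fl_0)=\fl_0$.
\end{lemma}

\begin{proof}
We drop the index $j$, except in $\fl_j$. The terms of the cascade omitted from $u$ lie in $\fl_0$, so (C3) gives
\begin{equation}\label{e-dense}
[u,\fb]+\p=\fl_j .
\end{equation}
For $t\in\C$, put $D_t=(\exp(t\ad u)-1)/t$, with $D_0=\ad u$. Let $P(t)=\{x\in\p\mid D_tx\in\p\}$ and $\psi_t(x)=(\pr x,\pr D_tx)$. By \eqref{e-dense}, $D_t$ induces a surjection $\p\to\fl_j/\p$ for $t$ near $0$. Hence the spaces $P(t)$ form, near $0$, a vector bundle of rank $\dim\p-\dim\m=\dim\fl_0$.

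The map $\psi_0$ is injective on $P(0)$. Indeed, if $x$ and $[u,x]$ both lie in $\m$, then $x$ is orthogonal to $\p+[u,\p]=\fl_j$. Therefore the spaces $\psi_t(P(t))$ also form a vector bundle near $0$.

For $t\neq0$, let $A_t$ be the automorphism of $\fl_0$ equal to $t^n\theta$ on $\fl_0(n)$. The identity
$$\begin{pmatrix}1&0\\t&1\end{pmatrix}=
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}$$
shows that, for $y\in\fl_0$, the element $x=\exp(-t^{-1}\ad e)y$ of $y+\m$ satisfies $\exp(t\ad u)x\in A_ty+\m$. Thus $\psi_t(P(t))$ contains
$$\rho_t(y)=\bigl(y,\,(A_ty-y)/t\bigr).$$
We let $t$ tend to $0$ in three families of such vectors.
\begin{itemize}
\item If $y\in\fl_0(0)^{\theta}$, then $\rho_t(y)=(y,0)$.
\item If $y\in\fl_0(0)^{-\theta}$, then $\rho_t(ty)\to(0,-2y)$. If $y\in\fl_0(n)$ with $n>0$, then $\rho_t(ty)\to(0,-y)$.
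\item If $y\in\fl_0(n)$ with $n>0$, put $y_t=y+(-t)^n\theta y$. Then $A_ty_t=y+t^n\theta y$, so $\rho_t(y_t)\to(y,\lambda y)$.
\end{itemize}
These limits span $R$, which has dimension $\dim\fl_0$. Hence $\psi_0(P(0))=R$.

Finally, let $y\in\fl_0$. By \eqref{e-dense} there is $b\in\fb$ with $y-b\in P(0)$. Then $y-\pr b\in\s$.
\end{proof}

\subsection{}
The subspaces $\m_1$ and $\m_2$ do not commute in general. We show that their bracket can be neglected.

Let $d$ be the linear form on $\mathbb R\pi$ equal to $0$ on $\pi_0$ and to $1$ on $\pi\setminus\pi_0$. By Lemma~\ref{l-E}, the real spans of the two sets of cascade roots have zero intersection in $\mathbb R\pi/\mathbb R\pi_0$. So we can write $d=d_1+d_2$, where $d_j$ vanishes on $\pi_0$ and on all $\eps_K$ with $K\in\cK_j$.

Grade the vector space $\q=\bigoplus_{k\in\mathbb R}\q[k]$ by giving $\fl_0$ the degree $0$, and $\g_{(-1)^j\alpha}\subset\m_j$ the degree $d_j(\alpha)$. This induces Lie algebra gradings on $\p_1$ and $\p_2$. The form $f_\xi$ vanishes on $\q[k]$ for $k\ne0$.

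Let $\g_\alpha\subset\m_2$ and $\g_{-\beta}\subset\m_1$. A nonzero bracket of these two spaces has degree $d_2(\alpha-\beta)$ or $d_1(\beta-\alpha)$, according to the sign of $\alpha-\beta$. This is smaller than $d_2(\alpha)+d_1(\beta)$, by $d(\beta)>0$ or by $d(\alpha)>0$. Hence
\begin{equation}\label{e-fil}
[\m_1\cap\q[k],\,\m_2\cap\q[l]]\subset\q[<k+l].
\end{equation}
It follows that $\q[\le0]$ is a subalgebra containing $\fl_0$, and that $\fv=\q[\le0]\cap(\m_1\oplus\m_2)$ is an ideal of it. This ideal is spanned by root vectors. It contains no pair of opposite root spaces, since their degrees would add up to a positive number. So $\fv$ is the Lie algebra of the unipotent radical, and $\pr\colon\q[\le0]\to\fl_0$ is the quotient homomorphism.

\begin{lemma}\label{l-fil}
Let $W_\xi$ be the space of elements $y+x_1+x_2$, with $y\in\fl_0$ and $x_j\in\m_j$, such that
$$y+x_j\in P_j\quad(j=1,2),\qquad [\xi,y]+\pr[u_1,y+x_1]+\pr[u_2,y+x_2]=0 .$$
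Then $\q(f_\xi)\subset\q[\le0]$, and taking the component of degree $0$ is a bijection from $\q(f_\xi)$ onto $W_\xi$.
\end{lemma}

\begin{proof}
Let $B(x,x')=f_\xi([x,x'])$. Write $B=B^0+B'$, where $B'$ agrees with $B$ on $\m_1\times\m_2$ and $\m_2\times\m_1$, and vanishes on $\p_1\times\p_1$ and $\p_2\times\p_2$. Then $B^0(\q[k],\q[l])=0$ unless $k+l=0$. By \eqref{e-fil}, $B'(\q[k],\q[l])=0$ unless $k+l>0$.

Let $x=y+x_1+x_2$. For $v\in\m_j$ we have $B^0(x,v)=\kappa([u_j,y+x_j],v)$. For $v\in\fl_0$ we have $B^0(x,v)=\kappa([\xi,y]+\sum_j[u_j,y+x_j],v)$. Thus $\ker B^0=W_\xi$.

The space $P_j$ is graded, because $d_j$ vanishes on the weights of $u_j$. The injective map of Lemma~\ref{l-side} kills its homogeneous elements of nonzero degree. So $P_j\subset\q[0]$ and $W_\xi\subset\q[0]$. In particular, $B^0$ pairs $\q[k]$ and $\q[-k]$ perfectly for $k\neq0$.

Let $x$ be a nonzero element of $\ker B$, with component of highest degree $x^k$. For $v\in\q[-k]$ we have $0=B(x,v)=B^0(x^k,v)$. Hence $x^k\in W_\xi$ and $k=0$. This gives the inclusion and the injectivity.

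Conversely, let $x^0\in W_\xi$. The pairing between $\q[<0]$ and $\q[>0]$ given by $B$ is block triangular with invertible diagonal blocks. So there is $x'\in\q[<0]$ with $B(x^0+x',\q[>0])=0$. Both $x^0$ and $x'$ are orthogonal to $\q[\le0]$ for $B$. Hence $x^0+x'\in\ker B$.
\end{proof}

\subsection{}
We say that the coefficients $a_{j,K}$ are \emph{in general position} if $\s_1+\s_2+\h=\fl_0$. Put $\s=\s_1\cap\s_2$ and $\fa=\s_1^\perp\cap\s_2^\perp$. Let $Y\subset\pi_0$ be the union of the orbits which are not white.

\begin{lemma}\label{l-pos}
{\rm (i)} The coefficients in general position form a dense open set.

{\rm (ii)} For such coefficients, $\fa\subset\h_{\pi_0}$. For each block $\Gamma$ we have $\dim(\fa\cap\g_\Gamma)=\mathrm w(\Gamma)$, and $\fa$ is the sum of these intersections. The centralizer of $\fa$ in $\fl_0$ is $\fl_Y$, and it contains $\s$.
\end{lemma}

\begin{proof}
(i) The $\eps_K$ with $K\in\cK_j$ are linearly independent. So changing the coefficients amounts to conjugating $\s_1$ and $\s_2$ by two arbitrary elements of $H$, and the condition is open. By Lemma~\ref{l-side}, for each $\alpha\in\Delta_0^+$ the space $\s_2+\h$ meets $x_{-\alpha}+\n^+_{\pi_0}$, and $\s_1+\h$ meets $x_\alpha+\n^-_{\pi_0}$. Conjugate $\s_2$ by a one-parameter subgroup of $H$ which is strictly dominant for $\pi_0$, and $\s_1$ by its inverse. After rescaling, the above elements tend to $x_{-\alpha}$ and $x_\alpha$ as the parameter tends to $0$. So the condition holds for small values of the parameter.

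(ii) Let $\fa_j=\h^{-\theta_j}$. We have $\fa_j\subset\s_j^\perp$ and $\h^{\theta_j}\subset\s_j$. Hence $\fa_1\cap\fa_2\subset\fa$, and the $\h$-component of any $\zeta\in\fa$ lies in $\fa_1\cap\fa_2$. The difference between $\zeta$ and this component is orthogonal to $\s_1+\s_2+\h$, so it is zero. Thus $\fa=\fa_1\cap\fa_2$.

Identify $\h$ with $\h^*$ by $\kappa$. Then $\fa_j$ is spanned by the $\eps_K$ with $K\in\cK'_j$, so it is the orthogonal of $X_j$ in $E_j$. By Lemma~\ref{l-E} and (C2), $\fa$ consists of the $\cD$-invariant vectors in the span of $\pi_0$ which are orthogonal to $X_1\cup X_2$. A basis is given by the sums of fundamental weights of $\Delta_0$ over the white orbits. This gives the dimensions and the centralizer.

Finally, $\s$ normalizes $\s_1^\perp$ and $\s_2^\perp$. So $[\s,\fa]\subset\fa\cap[\fl_0,\h]=0$.
\end{proof}

From now on the coefficients are in general position. Define an alternating form on $\s$ by
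$$\omega_\xi(y,y')=\kappa(\xi,[y,y'])+\omega^1(y,y')+\omega^2(y,y').$$
Let $V\subset\q^*$ be the linear span of the forms $f_\xi$, for all choices of $\xi$ and of the coefficients.

\begin{theorem}[Reduction]\label{t-red}
{\rm (i)} For every $\xi\in\fl_0$, the map $\pr$ is a surjective homomorphism from $\q(f_\xi)$ onto $\ker\omega_\xi$. Its kernel consists of nilpotent elements and has dimension $\sum_\Gamma\mathrm w(\Gamma)$.

{\rm (ii)} The set $Q\cdot V$ is dense in $\q^*$.
\end{theorem}

\begin{proof}
(i) By Lemmas~\ref{l-side} and~\ref{l-fil}, the space $\q(f_\xi)$ is identified with that of the triples $(y,\zeta_1,\zeta_2)\in\s\times\s_1^\perp\times\s_2^\perp$ such that
\begin{equation}\label{e-tri}
[\xi,y]+\lambda_1y+\lambda_2y+\zeta_1+\zeta_2=0 .
\end{equation}
Here $y$ is the image under $\pr$. As $\s_1^\perp+\s_2^\perp=\s^\perp$, an element $y\in\s$ occurs if and only if $y\in\ker\omega_\xi$. The triples with $y=0$ form a copy of $\fa$, and the corresponding elements of $\q(f_\xi)$ lie in $\fv$.

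(ii) The differential of $Q\times V\to\q^*$ at $(1,f_\xi)$ has image $\operatorname{Ann}\q(f_\xi)+V$. So it suffices to show that an element $x\in\q(f_\xi)$ annihilated by $V$ is zero. Its component $y+x_1+x_2$ of degree $0$ is annihilated by $V$ too. Hence $y=0$, and $\zeta_2=\pr[u_2,x_2]=-\zeta_1$ lies in $\fa\subset\h$. For $h\in\h$, the form $\kappa([h,u_2],\cdot\,)$ belongs to $V$, so $\kappa(h,\zeta_2)=\kappa([h,u_2],x_2)=0$. Thus the triple attached to $x$ is zero.
\end{proof}

The algebra $\fl_0$ is the orthogonal direct sum of its center and of the ideals $\g_\Gamma$. Each summand is stable under $\theta_j$ and $\ad h_j$. Therefore
\begin{equation}\label{e-dec}
\s=\z_0\oplus\bigoplus_\Gamma\s_\Gamma,\qquad \s_\Gamma=\s\cap\g_\Gamma,
\end{equation}
where
$$\z_0=\{x\in\h\mid \alpha(x)=0\text{ for }\alpha\in\pi_0,\ \ \eps_K(x)=0\text{ for }K\in\cK_1\cup\cK_2\}.$$
The summands of \eqref{e-dec} are orthogonal for $\omega_\xi$, and the torus $\z_0$ lies in $\ker\omega_\xi$.

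\section{The contribution of a block}\label{S-3}

\subsection{}
We first describe $\s_j$ on each component of $\pi_0$. In Table~\ref{T-end}, $\nu$ is the number of extremities of $C$ lying in $\cN(\pi_j)$, where a single vertex counts as two extremities. So an end is obstructed exactly when it is of kind (b) with $\nu=2$.

\begin{table}[ht]\small
\begin{tabular}{|c|l|l|l|}
\hline
kind & $C$ & $X=X_j\cap C$ & $\s^0$\\
\hline
(a) & $\mathrm A_n$, disjoint from $\cN(\pi_j)$ & $\emptyset$ & $\mathfrak{so}_{n+1}$\\
(b) & $\mathrm A_n$, meeting $\cN(\pi_j)$ & $C\setminus\cN(\pi_j)$, every second vertex & $\mathfrak{sp}_{n+1-\nu}$\\
(c) & $\mathrm B_n$, $n\ge2$ & $\mathrm B_{n-1}$ & $\mathfrak{so}_{2n}$\\
(d) & $\mathrm D_n$, $n\ge4$ & $\mathrm D_{n-1}$ & $\mathfrak{so}_{2n-1}$\\
(e) & $\mathrm E_6$ & $\mathrm D_4$ & $\mathrm F_4$\\
\hline
\end{tabular}
\medskip
\caption{The ends $(C,j)$ which are not plain.}\label{T-end}
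\end{table}

\begin{lemma}\label{l-end}
Let $C$ be a component of $\pi_0$ and $j\in\{1,2\}$.

{\rm (i)} If $i_jC\ne C$, then $h_j$ centralizes $\g_C$, and $\theta_j\g_\alpha=\g_{-i_j\alpha}$ for $\alpha\in\Delta_C$. The intersections of $\s_j$ and $\s_j^\perp$ with $\g_C\oplus\g_{i_jC}$ are the graphs of $\theta_j$ and $-\theta_j$.

{\rm (ii)} If $(C,j)$ is a plain end, then $h_j$ centralizes $\g_C$ and $\g_C\subset\s_j$.

{\rm (iii)} Any other end $(C,j)$ is of one of the kinds in Table~\ref{T-end}. In kinds {\rm (a)} and {\rm (b)}, $i_j$ is trivial on $C$. Except in kind {\rm (b)}, $h_j$ centralizes $\g_C$. We have
$$\s_j\cap\g_C=\s^0\oplus\s^1\oplus\s^2,$$
where $\ad h_j$ acts on $\s^k$ by $k$, and $\s^0$ is the reductive algebra given in the table. If the end is obstructed, $\s^2$ is a root space and is central in $\s_j\cap\g_C$. Otherwise $\s^2=0$.
\end{lemma}

\begin{proof}
Put $X=X_j\cap C$. For $\alpha\in C$,
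\begin{equation}\label{e-h}
(-1)^j\alpha(h_j)=2c_{\pi_j}(\alpha)-\sum_{K\in\cK_X}\alpha(h_{\eps_K}).
\end{equation}
In (i), $X$ is empty and no $\alpha\in C$ is equal or adjacent to $i_j\alpha$. So $c_{\pi_j}$ vanishes on $C$, and the assertions follow from \eqref{e-s}. Part (ii) holds because the $\mathfrak{sl}_2$-triple centralizes $\g_{X_j}$.

For (iii), we read from Table~\ref{T-cas} the connected $i_j$-stable subsets $C$ of a component of $\pi_j$ which are not in the cascade. There are none in type A. The other types give the following list.
\begin{itemize}
\item Kind (a): the connected sets of short roots in $\mathrm C_\ell$ and in $\mathrm F_4$, and $[\ell]\subset\mathrm B_\ell$ for even $\ell$.
\item Kind (c): $[p,\ell]\subset\mathrm B_\ell$ for even $p<\ell$, and $[1,3]\subset\mathrm F_4$.
\item Kind (d): $[p,\ell]\subset\mathrm D_\ell$ for even $p\le\ell-3$; $[2,5]\subset\mathrm E_6$; $[1,5]$ and $[2,6]$ in $\mathrm E_7$ and $\mathrm E_8$; $[2,8]\subset\mathrm E_8$.
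\item Kind (e): $[1,6]$ in $\mathrm E_7$ and $\mathrm E_8$.
\end{itemize}
All remaining sets are of kind (b). In kinds (a) and (b) they are fixed pointwise by $i_j$.

The number \eqref{e-h} is zero for $\alpha\in X$. Let $\alpha\in C\setminus X$. In kind (a), both terms on the right vanish. In kinds (c), (d) and (e), $\alpha$ lies in $\cN(\pi_j)$ and the sum over $\cK_X$ equals $-2$, so $\alpha(h_j)=0$. In kind (b), the right hand side is $-2$ plus the number of neighbours of $\alpha$ in $C$. It is therefore nonzero only at the extremities lying in $\cN(\pi_j)$. The eigenvalues of $\ad h_j$ on $\g_C$ thus lie between $-2$ and $2$. The eigenvalue $2$ occurs only if $\nu=2$, and then on a single root space.

Let $C'=\{\alpha\in C\mid\alpha(h_j)=0\}$. In kind (b), $\theta_j$ acts on $\h_C$ as $-w_X$, hence as $-1$ on the orthogonal of $C'$. So in every kind $\s^0$ is the fixed algebra of the involution $\theta_j$ of $\g_{C'}$. This involution is the identity on $\g_X$. It acts on the roots as $w_jw_X$, so it makes every positive root outside $\Delta_X$ negative. Its Satake diagram is therefore $C'$ with black vertices $X$, and there are no arrows in kinds (a) and (b). The classification of Satake diagrams \cite{Ar} gives the last column of the table.

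In the obstructed case, $\s^0$ is semisimple or zero, so it centralizes the line $\s^2$. Also $[\s^1,\s^2]=0$ for reasons of degree.
\end{proof}

Let $\Gamma$ be a block with two ends $(C_0,j)$ and $(C_m,j')$. Number its components $C_0,\dots,C_m$ so that consecutive ones are exchanged by $i_{3-j},i_j,i_{3-j},\dots$ in turn. Then $j'=j$ if and only if $m$ is odd. Composing the corresponding automorphisms $\theta_{3-j},\theta_j,\dots$ gives an isomorphism $\tau\colon\g_{C_0}\to\g_{C_m}$. Put
$$\s'=\tau(\s_j\cap\g_{C_0}),\qquad \s''=\s_{j'}\cap\g_{C_m}.$$
By Lemma~\ref{l-end}(i), the projection onto $\g_{C_m}$ gives isomorphisms
\begin{equation}\label{e-tr}
\s_\Gamma\simeq\s'\cap\s'',\qquad \fa\cap\g_\Gamma\simeq\s'^\perp\cap\s''^\perp ,
\end{equation}
where orthogonals are taken in $\g_{C_m}$. In particular, $\s'+\s''=\g_{C_m}$ if $\mathrm w(\Gamma)=0$.

\subsection{}
We now compute the kernel of $\omega_\xi$ on $\s_\Gamma$. When $\xi$ runs over $\fl_0$, the linear form $\kappa(\xi,\cdot\,)$ runs over all of $\s_\Gamma^*$.

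Suppose first that the end $(C_0,j)$ is plain. Then $\s'=\g_{C_m}$, so $\s_\Gamma\simeq\s''=\s^0\oplus\s^1\oplus\s^2$. If the other end is plain too, we put $\s^0=\g_{C_m}$ and $\s^1=\s^2=0$.

\begin{proposition}\label{p-plain}
Let $\Gamma$ have a plain end. The kernel of $\omega_0$ on $\s_\Gamma$ is $\s^0\oplus\s^2$. For generic $\xi$, the kernel of $\omega_\xi$ on $\s_\Gamma$ is conjugate to the sum of $\s^2$ and a Cartan subalgebra of $\s^0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-end}, the form $\omega_0$ on $\s_\Gamma$ is the restriction of $\omega^{j'}$ to $\s''$. It is nondegenerate on $\s^1$, and $\s^0\oplus\s^2$ lies in its kernel. This proves the first assertion.

As $\theta_{j'}$ fixes $\s^0$, the form $\omega_0$ is $\s^0$-invariant. Being supported on $\s^1\times\s^1$, it is a $2$-cocycle. Consider the central extension of $\s_\Gamma$ that it defines. Extend $\kappa(\xi,\cdot\,)$ to a linear form $\widehat\xi$ on this extension, with value $1$ on the new central element. Then $\ker\omega_\xi$ is the stabilizer of $\widehat\xi$ in $\s_\Gamma$.

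For generic $\xi$, the form $\omega_\xi$ is nondegenerate on $\s^1$. Conjugating by $\exp v$, for $v\in\s^1$, adds $\pm\omega_\xi(v,\cdot\,)$ to $\widehat\xi|_{\s^1}$. So we can make this restriction zero. In doing so we do not change $\widehat\xi|_{\s^2}$, and we translate $\widehat\xi|_{\s^0}$ by a form depending only on $\widehat\xi|_{\s^1\oplus\s^2}$. Hence $\widehat\xi|_{\s^0}$ remains generic. Now $\s^0$, $\s^1$ and $\s^2$ are mutually orthogonal for $\omega_\xi$. The kernel is the sum of $\s^2$ and the stabilizer in $\s^0$ of a generic linear form.
\end{proof}

\subsection{}
It remains to treat the blocks without a plain end. Suppose that such a block has type $\mathrm A_n$ and two ends. These are of kind (a) or (b), so each $\cD$-orbit in $\Gamma$ meets each component exactly once. This identifies all the components with one another. Under this identification, the sets $X$ of two ends of kind (b) are equal or complementary. We have $\mathrm w(\Gamma)=0$ exactly when both ends are of kind (b) with complementary sets.

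\begin{proposition}\label{p-white}
Let $\Gamma$ have no plain end. Assume that $\mathrm w(\Gamma)>0$ or that $\Gamma$ is not of type $\mathrm A$. Then $\s_\Gamma$ is reductive and centralized by $h_1$ and $h_2$. For generic $\xi$, the kernel of $\omega_\xi$ on $\s_\Gamma$ is a Cartan subalgebra of $\s_\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-pos}, $\s_\Gamma$ lies in the reductive algebra $\mathfrak k=\fl_Y\cap\g_\Gamma$. This algebra is stable under $\theta_j$, since $\theta_j=-1$ on $\fa$.

We claim that $h_j$ centralizes $\mathfrak k$. By Lemma~\ref{l-end} we only have to consider an end $(C,j)$ of kind (b). As $\mathrm w(\Gamma)>0$ in that case, the preceding discussion shows that $Y\cap C=X_j\cap C$. The roots in this set vanish on $h_j$, which proves the claim.

Hence $\omega^1$ and $\omega^2$ vanish on $\s_\Gamma$, and $\s_\Gamma$ is the common fixed algebra of the involutions $\theta_1,\theta_2$ of $\mathfrak k$. The product $\theta_1\theta_2$ is semisimple, because it normalizes the Cartan subalgebra $\h_\Gamma$ of $\g_\Gamma$. Its fixed algebra in $\mathfrak k$ is thus reductive, and so is the fixed algebra $\s_\Gamma$ of $\theta_1$ in the latter. The last assertion follows.
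\end{proof}

\begin{proposition}\label{p-opp}
Let $\Gamma$ be of type $\mathrm A_n$, with no plain end and with $\mathrm w(\Gamma)=0$. Then $\s_\Gamma$ has dimension $n$, it consists of nilpotent elements, and $\omega_\xi$ vanishes on it for all $\xi$.
\end{proposition}

\begin{proof}
We work in $\g_C$, where $C=C_m$. Let $\theta',h',X',\fb'$ be obtained from $\theta_j,h_j,X_j,\fb_j$ by passing to the factor $\g_{C_0}$ and applying $\tau$. Let $\theta'',h'',X'',\fb''$ be the corresponding objects for the end $(C,j')$. The sets $X'$ and $X''$ are complementary in the diagram $C$. Each of the $m$ factors of $\tau$ exchanges positive and negative roots, and $j'=j$ exactly when $m$ is odd. So the Borel subalgebras $\fb'$ and $\fb''$ of $\g_C$ are opposite.

Define $F\in\h_C$ by requiring that the simple roots of $\fb'$ take the value $1$ on $F$ at the vertices of $X'$, and $-1$ at the other vertices. The same description then holds for $\fb''$ and $X''$. By \eqref{e-h}, $F\in\frac12h'+\h_{X'}$. Hence $F$ normalizes $\s'$, and $\theta'F=F-h'$. The same is true with double primes.

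The automorphism $\theta'$ fixes $\g_{X'}$ pointwise, acts as $-1$ on the orthogonal of $X'$ in $\h_C$, and changes the sign of all roots outside $\Delta_{X'}$. So \eqref{e-s} gives
$$\dim\s'=\dim\g_{X'}+\tfrac12|\Delta_C\setminus\Delta_{X'}|=\dim(\g_C/\fb')+\dim(\fb'\cap\g_{X'}).$$
Since $\s'+\fb'=\g_C$ by Lemma~\ref{l-side}, we get $\s'\cap\fb'=\fb'\cap\g_{X'}$. On this space $\ad F$ has the eigenvalues $0$ and $1$, each with multiplicity $|X'|$.

Adding the corresponding statement for $\s''$, we see that the eigenvalues of $\ad F$ on $\s'\oplus\s''$ are those on $\g_C$ together with $n$ further eigenvalues $1$. As $\s'+\s''=\g_C$, the space $\s'\cap\s''$ has dimension $n$ and lies in the $1$-eigenspace of $\ad F$.

The values of $F$ on the simple roots alternate, so $\ad F$ has only the eigenvalues $0,\pm1$ on $\g_C$. Its $1$-eigenspace is therefore commutative and consists of nilpotent elements. Finally, if $[F,y]=y=[h',y]$, then $[F,\theta'y]=\theta'[F-h',y]=0$, so $\theta'y$ is orthogonal to the $1$-eigenspace. The same holds for $\theta''$. Thus $\omega_\xi$ vanishes on $\s_\Gamma$.
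\end{proof}

\section{Classification}\label{S-4}

We can now state our results. A block of type $\mathrm D_4$ with no plain end and no white orbit will be called a \emph{triality block}.

\begin{theorem}\label{t-fin}
Let $\g$ be a finite dimensional reductive Lie algebra. Then $\df\q_{\pi_1,\pi_2}$ is the number of connected components of $\pi_0$ which are of type $\mathrm A$ and have both extremities in $\cN(\pi_1)$ or both extremities in $\cN(\pi_2)$. In particular, $\q_{\pi_1,\pi_2}$ is quasi-reductive if and only if there is no such component.
\end{theorem}

\begin{theorem}\label{t-km}
Let $\g$ be reductive or a symmetrizable Kac--Moody algebra, and let $\pi_1,\pi_2$ be of finite type. Then $\df\q_{\pi_1,\pi_2}=\sum_\Gamma\delta(\Gamma)$, where the sum is over the blocks and
$$\delta(\Gamma)=\begin{cases}
1&\text{if $\Gamma$ has a plain end and an obstructed end,}\\
n&\text{if $\Gamma$ is of type $\mathrm A_n$, has no plain end, and $\mathrm w(\Gamma)=0$,}\\
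\mathrm w(\Gamma)&\text{otherwise.}
\end{cases}$$
The algebra $\q_{\pi_1,\pi_2}$ is quasi-reductive if and only if each block either has a plain end and no obstructed end, or is a triality block.
\end{theorem}

\begin{theorem}\label{t-mrs}
In the setting of Theorem~\ref{t-km}, assume that $\q_{\pi_1,\pi_2}$ is quasi-reductive. Then $\q(f_0)$ is a maximal reductive stabilizer. It is conjugate under $Q$ to the subalgebra $\z_0\oplus\bigoplus_\Gamma\fr_\Gamma$ of $\fl_0$, where $\fr_\Gamma$ is embedded diagonally in the simple factors of $\g_\Gamma$ and is isomorphic to
\begin{itemize}
\item $\g_C$, for any component $C$ of $\Gamma$, if both ends of $\Gamma$ are plain;
\item the algebra $\s^0$ of Table~\ref{T-end} attached to the other end, if exactly one end is plain;
\item $\mathrm G_2$, if $\Gamma$ is a triality block.
\end{itemize}
\end{theorem}

\subsection{}
We begin with the two general statements.

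\begin{proof}[Proof of Theorem~\ref{t-km}]
By Theorem~\ref{t-red}(ii), the open set of Proposition~\ref{p-gen}(i) meets $V$. So we may compute the defect at a form $f_\xi$, with coefficients in general position and with $\xi$ generic. By Theorem~\ref{t-red}(i) and \eqref{e-dec}, each block contributes $\mathrm w(\Gamma)$ plus the dimension of the unipotent part of the kernel of $\omega_\xi$ on $\s_\Gamma$. Propositions~\ref{p-plain}, \ref{p-white} and~\ref{p-opp} show that this contribution is $\delta(\Gamma)$.

For the criterion, let $\Gamma$ be a block with $\delta(\Gamma)=0$ and no plain end. It has no white orbit, so it has two ends, and it is not of type A. In types $\mathrm B_n$, $\mathrm D_n$ with $n\ge5$, and $\mathrm E_6$, the sets $C\setminus X$ of Table~\ref{T-end} correspond under every isomorphism of diagrams. They would then give a white orbit. Hence $\Gamma$ is of type $\mathrm D_4$. The converse is clear.
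\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-mrs}]
There is no white orbit, so $\fa=0$. By Theorem~\ref{t-red}, $\pr$ is an isomorphism from $\q(f_0)$ onto $\ker\omega_0=\z_0\oplus\bigoplus_\Gamma\fr_\Gamma$, where $\fr_\Gamma$ is the kernel of $\omega_0$ on $\s_\Gamma$.

If $\Gamma$ has a plain end, then $\fr_\Gamma\simeq\s^0$ by Proposition~\ref{p-plain}. If $\Gamma$ is a triality block, then $\fr_\Gamma=\s_\Gamma$ is reductive by Proposition~\ref{p-white}. By \eqref{e-tr} it is the intersection of two copies of $\mathfrak{so}_7$ whose sum is $\mathfrak{so}_8$. So it is a reductive subalgebra of $\mathfrak{so}_7$ of dimension $21+21-28=14$, that is, $\mathrm G_2$.

Thus $\q(f_0)$ is reductive. It is conjugate to $\ker\omega_0$, since both are reductive complements of $\fv$ in $\q(f_0)+\fv$.

By Proposition~\ref{p-gen}(iii), it remains to show that $f_0(x)=0$ for $x\in\q(f_0)$. Let $y+x_1+x_2$ be the component of $x$ of degree $0$. In all cases $h_1$ and $h_2$ centralize $\fr_\Gamma$, so $\lambda_1y=\lambda_2y=0$. By \eqref{e-tri}, the elements $\zeta_j=\pr[u_j,y+x_j]$ lie in $\fa=0$. As $[h_j,u_j]=-2u_j$, we obtain
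$$f_0(x)=\sum_j\kappa(u_j,x_j)=-\tfrac12\sum_j\kappa(h_j,\zeta_j)=0.\qedhere$$
\end{proof}

\subsection{}
To deduce Theorem~\ref{t-fin}, we show that few blocks can occur in finite type.

\begin{lemma}\label{l-tree}
If $\g$ is finite dimensional, every block has a plain end or is a triality block.
\end{lemma}

\begin{proof}
Regard the Dynkin diagram as a forest, ignoring multiplicities, and insert a new vertex in the middle of each edge. For $\pi'\subset\pi$, let $T(\pi')$ be the subdivided diagram of $\pi'$. If $C$ is connected, the center of the tree $T(C)$ is a vertex, and isomorphisms of diagrams preserve centers. We use the following parity principle.

\smallskip
$(*)$ \emph{Let $S$ be a set of vertices of $T(\pi_0)$ stable under $i_1$ and $i_2$. If every component of $T(\pi_1)$ and of $T(\pi_2)$ contains an even number of points of $S$, then so does every component of $T(\pi_0)$.}
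\smallskip

Indeed, $S$ is the boundary modulo $2$ of a set $Z_j$ of edges of $T(\pi_j)$. In a forest, a set of edges is determined by its boundary. So $Z_1=Z_2$, and this set is stable under $i_1$ and $i_2$. Consider the edges of the Dynkin diagram having a half in $Z_1$. Their endpoints form a subset of $\pi_1\cap\pi_2$ stable under $i_1$ and $i_2$, hence a subset of $\pi_0$. So $Z_1$ lies in $T(\pi_0)$, which proves $(*)$.

Let $\Gamma$ be a block, and let $S_\Gamma$ be the set of centers of its components. It does not satisfy the conclusion of $(*)$. For a component $\Pi$ of $\pi_j$, the number of points of $S_\Gamma$ in $T(\Pi)$ has the parity of the number of ends $(C,j)$ of $\Gamma$ with $C\subset\Pi$. Hence $\Gamma$ has two ends, and they do not belong to the same component of the same $\pi_j$.

Assume that neither end is plain. By Lemma~\ref{l-end}, the components $\Pi$ and $\Pi'$ to which they belong are not of type A. Both lie in one connected component of $\pi$. The connected subdiagrams of this component which are not of type A all contain a smallest one, $M$, of type $\mathrm B_2$, $\mathrm G_2$ or $\mathrm D_4$. So $\Pi$ and $\Pi'$ meet, and we may suppose that $\Pi$ is a component of $\pi_1$ and $\Pi'$ a component of $\pi_2$.

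The set $M$ is stable under the opposition involutions of $\Pi$ and $\Pi'$. It is therefore contained in a component $C$ of $\pi_0$, which is a block by itself, with one end in $\Pi$ and one in $\Pi'$. If $\Gamma\ne C$, then $S_\Gamma\cup S_C$ contradicts $(*)$. Hence $\Gamma=C\subset\Pi\cap\Pi'$.

If one of $\Pi,\Pi'$ is contained in the other and is stable under the involution of the latter, then it equals $C$ and gives a plain end. This always happens in types B, C, D and G. In type $\mathrm F_4$ the only other pair is $\{[1,3],[2,4]\}$. There $C=[2,3]$, which is in the cascade of $[2,4]$.

In type E, the sets $\Pi$ and $\Pi'$ are among the $[1,k]$ and $[2,k]$ with $k\ge5$. The pairs not yet covered are the following.
\begin{itemize}
\item $\{[2,8],[1,7]\}$. Here $C=[2,7]$, which is in the cascade of $[1,7]$.
\item $\{[2,7],[1,5]\}$ and $\{[2,7],[1,6]\}$. Here $C=[2,5]$, which is in the cascade of $[2,7]$.
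\item $\{[1,5],[1,6]\}$, and $\{[2,k],[1,l]\}$ with $k\in\{6,8\}$ and $l\in\{5,6\}$. Here $C=[2,5]$.
\end{itemize}
The first two items give a plain end. In the third, $i_1$ and $i_2$ induce different transpositions of the three leaves of $C$. The orbits are then the central vertex and the set of leaves. Neither is white, so $\Gamma$ is a triality block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
By Lemma~\ref{l-tree} and Theorem~\ref{t-km}, a block has at most one obstructed end, and the defect is the number of obstructed ends. A component $C$ of $\pi_0$ which meets $\cN(\pi_j)$ is stable under $i_j$, since $i_j$ fixes $\cN(\pi_j)$ pointwise. So the obstructed ends correspond bijectively to the components described in the theorem.
\end{proof}

\subsection{}
We close with some examples.

\begin{example}
Let $\pi_2=\pi$, so that $\q$ is parabolic. If $w_\pi=-1$, then $\pi_0=\pi_1$. The components which prevent quasi-reductivity are the segments of the diagram with both extremities in $\cN(\pi)$. In types $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_7$ and $\mathrm E_8$ there are respectively $1$, $1$, $6$ and $10$ such segments. They are the sets listed in \cite[Theorem 5.1]{BM}.

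In type $\mathrm E_6$, the defect is $1$ if $\{\alpha_2\}$ is a component of $\pi_0$, and $0$ otherwise. For $\pi_1=[1,4]$, the successive images $\alpha_2\mapsto\alpha_1\mapsto\alpha_6$ leave $\pi_1$, and $\pi_0=\emptyset$. For $\pi_1=[1,4]\cup[6]$, we find $\pi_0=\{\alpha_1,\alpha_2,\alpha_6\}$, so the defect is $1$. This accounts for the failure of additivity observed in \cite{BM}.
\end{example}

\begin{example}
Consider some subalgebras which are not parabolic.

In type $\mathrm F_4$, the only proper subset $\pi'$ with $\cN(\pi')\neq\emptyset$ is $[1,3]$, for which $\cN(\pi')=\{\alpha_2\}$. Up to exchanging $\pi_1$ and $\pi_2$, exactly two pairs of proper subsets have nonzero defect. They have $\pi_2=[1,3]$, and $\pi_1=\{\alpha_2\}$ or $\pi_1=\{\alpha_2,\alpha_4\}$.

In type $\mathrm E_6$, the pair $([1,5],[2,6])$ has a single triality block and $\z_0=0$. Its maximal reductive stabilizer is $\mathrm G_2$.

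In type $\mathrm E_8$, let $\pi_1=\pi\setminus\{\alpha_2\}$ and $\pi_2=\pi\setminus\{\alpha_1\}$. Then $\pi_0=[4,6]$, $\cN(\pi_2)=\{\alpha_5,\alpha_7\}$ and $\z_0=0$. The algebra $\q$ is quasi-reductive, with maximal reductive stabilizer $\mathfrak{sp}_4$.
\end{example}

\begin{example}
Quasi-reductivity can fail in the affine types A and C. In type $\mathrm A_{2n-1}^{(1)}$ with $n\ge2$, take $\pi_1=\pi\setminus\{\alpha_0\}$ and $\pi_2=\pi\setminus\{\alpha_n\}$. There is one block; it has type $\mathrm A_{n-1}$ and no end. In type $\mathrm C_n^{(1)}$ with $n\ge2$, the same choice gives one block of type $\mathrm A_{n-1}$, with two ends of kind (a). In both cases the defect is $n-1$.
\end{example}

\begin{remark}
For finite dimensional $\g$, Joseph \cite{Jo} proved the formula
$$\ind\q=\dim\h+|\cK_1|+|\cK_2|-2\dim(E_1+E_2)$$
conjectured in \cite{TY04}. Together with Theorem~\ref{t-fin}, it gives the dimension of the torus part of a generic stabilizer. By \cite{Am}, Theorem~\ref{t-fin} also decides which biparabolic subalgebras are stable. By \cite{CR,Y24}, it decides which of those of index one are contact.
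\end{remark}

\begin{remark}
Theorem~\ref{t-mrs} describes the Lie algebra of the stabilizer; we have not determined its group of components. The affine seaweeds of \cite{Y24} lie in loop algebras, where the simple roots are linearly dependent. They are not covered by Theorem~\ref{t-km}, since Lemma~\ref{l-E} and the grading of Section~\ref{S-2} use linear independence.
\end{remark}

\end{document}
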